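\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calV}{\mathcal V}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
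\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}

\title{Finite index rigidity of mapping tori of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mapping torus of an injective endomorphism of a non-elementary hyperbolic group is finite index rigid exactly when no positive power of the endomorphism is inner. The group may have torsion, and the endomorphism need not be surjective.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Finite index rigidity} (FIR) is the property of a group that the isomorphism type of a finite index subgroup determines its index. The \emph{mapping torus} of an injective endomorphism $\phi\colon H\to H$ is the ascending HNN extension
\[H*_\phi=\gen{H,t\mid tat^{-1}=\phi(a)\text{ for all }a\in H}.\]
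We determine which of these groups are FIR when $H$ is a non-elementary hyperbolic group.

\begin{theoremA}\label{A}
Let $H$ be a non-elementary hyperbolic group and let $\phi\colon H\to H$ be an injective endomorphism. Then $H*_\phi$ is finite index rigid if and only if no positive power of $\phi$ is an inner automorphism.
\end{theoremA}

Gupta--Lazarovich \cite{GL} proved this for automorphisms of free groups, the exponentially growing case being due to Lazarovich--Rahamim--Sisto \cite{LRS}. Theorem~\ref{A} covers all hyperbolic-by-cyclic groups and all strictly ascending extensions of non-elementary hyperbolic groups. It also settles the question for finitely generated mapping tori of free groups of any rank (Corollary~\ref{free}). The hypothesis on $H$ cannot be relaxed to toral relative hyperbolicity: the theorem fails for $H=\Z^2*\Z$ (Example~\ref{example}).

The proof rests on two further results. A \emph{block} is a sub-mapping torus with hyperbolic base that commensurates an infinite cyclic subgroup. \emph{Block groups} are built from blocks by repeatedly forming graphs of groups over virtually $\Z$ or $\Z^2$ subgroups (Definition~\ref{block}).

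\begin{theoremA}\label{B}
The mapping torus $G$ of an injective endomorphism of a hyperbolic group is hyperbolic relative to a finite collection of block groups. (The collection may be empty, or equal to $\{G\}$.)
\end{theoremA}

\begin{theoremA}\label{C}
Let $G$ be a finitely generated group that is not virtually cyclic and is hyperbolic relative to a finite, possibly empty, collection of proper infinite subgroups. Let $\calP$ be the set of their conjugates. If an isomorphism $G_1\to G_2$ between finite index subgroups carries $\{P\cap G_1\mid P\in\calP\}$ onto $\{P\cap G_2\mid P\in\calP\}$, then $[G:G_1]=[G:G_2]$.
\end{theoremA}

\subsubsection*{Earlier work}
Theorem~\ref{C} is due to Lazarovich \cite{Laz} for hyperbolic groups, and is proved in \cite{LRS} for torsion-free groups with peripheral subgroups of type~F. Relative hyperbolicity of mapping tori of automorphisms was established by Gautero--Lustig, Ghosh and Dahmani--Li \cite{GaL,Gho,DL} for free groups, following Brinkmann \cite{Bri}, and by Dahmani--Krishna \cite{DK} for torsion-free hyperbolic groups. For endomorphisms, Mutanguha \cite{Mut} characterized the hyperbolic mapping tori of free groups, and Swathi Krishna \cite{Kri} studied relative hyperbolicity for free products. Torsion cannot be removed by passing to finite index, since the example of \cite{OAI}, combined with \cite{KW}, gives hyperbolic groups that are not virtually torsion-free.

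\subsubsection*{Proof strategy}
We represent $\phi$ by a map of least Lipschitz constant on a tree with finite edge stabilizers, as in Bestvina's construction of train tracks \cite{Bes} (see also \cite{BH,FM,Lym}). Outside a degenerate case, stretch factor one gives a splitting of the mapping torus, and a larger stretch factor gives a flaring inequality in the spirit of \cite{Bri,DL}. Theorem~\ref{B} follows by induction.

For Theorem~\ref{C} we keep the plan of \cite{Laz,LRS}, which is to bound the index by a number of simplices using compactly supported cohomology. A direct estimate with visual metrics replaces their bicombings and weighted patterns.

For block groups we construct explicit volumes. One measures the dilation in Baumslag--Solitar subgroups. The other is the value of a linear program whose coefficients are the edge weights that Wang--Wu and Wang--Yu \cite{WW,WY} used for graph manifolds, and that \cite{GL} adapted to free-by-cyclic groups.

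\section{Preliminaries on finite index rigidity and mapping tori}

\subsection{Multiplicative functions}
A \emph{commensuration} of $G$ is an isomorphism $G_1\to G_2$ between finite index subgroups. Its \emph{ratio} $[G:G_2]/[G:G_1]$ is unchanged by restriction and is multiplicative under composition.

As in \cite{GL}, a function on a class of groups is \emph{multiplicative} if it is an isomorphism invariant and is proportional to the index on finite index subgroups. A group is FIR if its finite index subgroups carry a positive multiplicative function. Conversely, a class of FIR groups closed under commensurability carries such a function: choose its value on one group in each commensurability class. By \cite{Laz}, or by Theorem~\ref{C}, we may therefore fix a positive multiplicative function $\xi$ on non-elementary hyperbolic groups.

A $G$-set is \emph{cofinite} if it has finitely many orbits. We write $G_x$ for a stabilizer. If $G$ is transitive on $X$ and $G'\le G$ has finite index, then counting double cosets gives
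\begin{equation}\label{index}
\sum_{x\in G'\backslash X}[G_x:G'_x]=[G:G'].
\end{equation}

\subsection{Mapping tori}
Except in Section~\ref{sec:relhyp}, $H$ is a hyperbolic group whose finite subgroups have order at most $m$, and $G=H*_\phi$. Let $\psi\colon G\to\Z$ kill $H$ and send $t$ to $1$. Its kernel $N$ is the increasing union of the groups $N_n=t^{-n}Ht^n$. In particular, torsion subgroups of $N$ have order at most $m$, and $N$ contains no Baumslag--Solitar group.

Suppose that $A\le N$, $\psi(s)>0$ and $sAs^{-1}\le A$. Then $\gen{A,s}$ is a mapping torus of $A$, and it meets $N$ in $\bigcup_n s^{-n}As^n$. We call it a \emph{subtorus} with \emph{base} $A$.

\begin{lemma}\label{stabilizers}
Let $G$ act on $V=GV_0$, where $V_0$ is $H$-invariant, $H$-cofinite and satisfies $tV_0\subseteq V_0$. Then every $G$-orbit contains a point $p\in V_0$ such that $G_p$ is a subtorus $\gen{H_p,s}$, with $s\in Ht^k$ for some $k\ge1$.
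\end{lemma}
\begin{proof}
The element $t$ induces a self-map of the finite set $H\backslash V_0$. Choose $p$ with periodic image, of period $k$, and choose $s\in Ht^k$ fixing $p$. Since $N=\bigcup s^{-n}Hs^n$, we have $N_p=\bigcup s^{-n}H_ps^n$. If $t^{-i}at^j$ fixes $p$, with $a\in H$ and $i,j\geq0$, then $t^jp\in Ht^ip$. So $k$ divides $j-i$, and $\psi(G_p)=k\Z$.
\end{proof}

\begin{definition}\label{block}
A \emph{block} is a subtorus with hyperbolic base that commensurates one of its infinite cyclic subgroups. An action of a subgroup of $G$ on a simplicial tree is \emph{admissible} if it is cocompact, has no inversions, and its edge stabilizers are virtually $\Z$ or $\Z^2$ and are not contained in $N$. The \emph{block groups} form the smallest class of subgroups of $G$ that contains the blocks, and contains $P$ whenever $P$ has an admissible action whose vertex stabilizers are in the class.

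A finitely generated subgroup is \emph{tame} if it is hyperbolic relative to finitely many block groups.
\end{definition}

Every subtorus with virtually cyclic base is a block. The notions in Definition~\ref{block} are the same whether computed in a subtorus or in $G$.

We use the following standard facts about relatively hyperbolic groups \cite{Bow12,Osi1,Osi2}. Call a subgroup \emph{elementary} if it is parabolic or virtually cyclic. Each infinite elementary subgroup lies in a unique maximal one, which is self-normalizing. Virtually $\Z^2$ subgroups are parabolic. A non-parabolic maximal two-ended subgroup can be added to the peripheral collection, and a two-ended peripheral subgroup can be deleted from it.

\begin{lemma}\label{closure}
A subgroup $Q\le G$ is tame if it is hyperbolic relative to finitely many tame subgroups, or if it has an admissible action with tame vertex stabilizers.
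\end{lemma}
\begin{proof}
The first case is the transitivity of relative hyperbolicity \cite[Corollary 1.14]{DS}. In the second case, add two-ended blocks to the peripheral collections of the vertex groups so that all edge groups become parabolic. By \cite[Theorem 1.4]{BW}, $Q$ is then hyperbolic relative to the stabilizers of the parabolic trees. These trees have the peripheral subgroups of the vertex stabilizers as vertices, and two of them are joined when they contain the stabilizer of the edge between their vertices. Each such stabilizer acts admissibly on its tree, so it is a block group.
\end{proof}

\subsection{Splittings over finite groups}
A \emph{splitting} of $H$ is a simplicial metric tree with a cocompact isometric $H$-action and finite edge stabilizers. We subdivide to avoid inversions. Its vertex groups are quasiconvex, hence hyperbolic. It is \emph{non-trivial} if $H$ is not elliptic, and \emph{invariant} if $\phi$ maps elliptic subgroups to elliptic subgroups. We say that $T$ \emph{dominates} $T'$ if subgroups elliptic in $T$ are elliptic in $T'$. Equivalently, there is an equivariant Lipschitz map $T\to T'$. Translation length is denoted $\|\cdot\|_T$.

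Let $\beta$ denote the first $\ell^2$-Betti number. For infinite $H$, the Mayer--Vietoris sequence gives (see \cite{CHK})
\begin{equation}\label{betti}
\beta(H)=c(T)+\sum_v\beta(H_v),\qquad c(T)=\sum_e\frac1{|H_e|}-\sum_v\frac1{|H_v|},
\end{equation}
where the sums are over orbits and $1/\infty=0$.

\begin{lemma}\label{access}
Let $T$ be a non-trivial splitting of $H$ with $\ell$ orbits of leaves.
\begin{enumerate}
\item There are at most $6m(\beta(H)+\ell)$ orbits of directions at branch points.
\item If $T$ is minimal and $H$ has infinitely many ends, then $\beta(H_v)\le\beta(H)-1/(6m)$ for all $v$.
\item There is no infinite sequence of non-trivial splittings of $H$ with strictly increasing families of elliptic subgroups.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c(T)$ as the sum of the terms $\frac12\sum_d|H_d|^{-1}-|H_v|^{-1}$, where $d$ runs over the orbits of directions at $v$. Such a term is at least $-1/2$ at a leaf, zero at valence two, and at least $\frac16\sum_d|H_d|^{-1}$ at a branch point. With \eqref{betti}, this proves (1) and (2).

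For (3), let $T$ dominate $T'$, both minimal. By \eqref{betti}, $c(T)-c(T')=\sum_Kc(T_K)$, where $K$ runs over the conjugacy classes of infinite vertex groups of $T'$ and $T_K\subseteq T$ is the minimal subtree of $K$. So either $c$ drops by at least $1/(6m)$, or each $K$ is two-ended or elliptic in $T$. In the latter case, if $T'$ has more elliptic subgroups than $T$, then it has more orbits of vertices with infinite stabilizer. This number is bounded by (1), and $c\geq0$.
\end{proof}

\section{Invariant trees}

This section proves Theorem~\ref{B}. Until Section~\ref{sec:induction}, $H$ has infinitely many ends and $T_0$ is a non-trivial invariant splitting.

\subsection{Optimal maps}
A \emph{representative} is a pair $(T,f)$, where $T$ is a non-trivial splitting dominated by $T_0$ and $f\colon T\to T$ is a Lipschitz map with $f(ax)=\phi(a)f(x)$. Retracting to the minimal subtree does not increase the Lipschitz constant. A minimal tree is given its \emph{natural} vertices: the branch points, and the points of valence two whose directions are exchanged by some element.

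We call $T_0$ \emph{degenerate} if some $\phi^n(H)$ is elliptic in the tree of some representative. Then $\phi^n(H)$ fixes a unique vertex $v$, and $f(v)=v$. Hence
\begin{equation}\label{degenerate}
G=\gen{H_v,t}\quad\text{is a mapping torus of }H_v.
\end{equation}

\begin{proposition}\label{optimal}
Suppose that $T_0$ is not degenerate. Then the infimum $\lambda$ of the Lipschitz constants of representatives is at least $1$. It is attained by a representative $(T,f)$, with $T$ minimal, such that:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} No $\lambda$-Lipschitz representative has a strictly larger family of elliptic subgroups. A subgroup $A\le H$ is elliptic if and only if $\phi(A)$ is.
\item\label{T2} The map induced by $f$ on $H\backslash T$ is surjective.
\item\label{T3} On each edge, $f^n$ is a homothety of ratio $\lambda^n$ for all $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
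If all edges have length greater than $3\epsilon$, then the elements moving a point by at most $\epsilon$ have a common fixed point within $\epsilon$ of it. Applied to generators of $\phi^n(H)$, this shows that a Lipschitz constant less than $1$ would make $T_0$ degenerate.

\emph{The infimum is attained.} Take a minimizing sequence of minimal trees whose longest edge has length $1$. By Lemma~\ref{access}, we may assume that the quotient graphs agree and that the edge lengths converge. Let $\pi$ collapse the edges whose lengths tend to $0$. A collapsed component $Y$ lies within $o(1)$ of an orbit $H_Yy$, and $H_Y$ is generated by elements moving $y$ by $o(1)$. So $\pi f(Y)$ lies within $o(1)$ of a point fixed by $\phi(H_Y)$. Sending $Y$ to that point gives a minimizing sequence whose edge lengths are bounded below.

Now the image of each edge crosses boundedly many edges. Along a subsequence, its length is given by one fixed formula in the edge lengths and the positions of the images of the vertices, and these parameters converge. Give one member of the subsequence the limiting parameters. This is a $\lambda$-Lipschitz representative.

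By Lemma~\ref{access}(3), choose such a representative with a maximal family of elliptic subgroups and with $T$ minimal. Twisting the action by $\phi$ gives another $\lambda$-Lipschitz representative. This proves \ref{T1}.

\emph{Claim.} In any $\lambda$-Lipschitz representative, $f$ is a homothety of ratio $\lambda$ on each edge of the minimal subtree.

Suppose not, and make $f$ linear on edges. Call an edge \emph{slack} if it is stretched by less than $\lambda$. If all slack edges are shortened slightly, they remain slack, and every edge whose image overlaps one of them becomes slack. Repeat until the union of the other edges is $f$-invariant, and collapse that union. The resulting splitting is non-trivial and all its edges are slack. This contradicts the definition of $\lambda$ and proves the claim.

If $f(T)$ missed the orbit of an arc, then lengthening that arc would contradict the claim. This proves \ref{T2}.

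If \ref{T3} fails, then some $f^n$ identifies the two directions at a point $x$ interior to an edge. Take $n$ minimal, so that $n\ge2$. Then $f$ identifies two directions at $y=f^{n-1}(x)$, and $y\notin Hx$. Equivariantly fold short initial segments of these directions. This factors $f$ as $f_1\pi$ with $\pi\colon T\to T'$. The pair $(T',\pi f_1)$ is a $\lambda$-Lipschitz representative, and $(\pi f_1)^{n-1}$ identifies the two directions at $\pi(x)$. As the fold takes place away from $Hx$, the point $\pi(x)$ is still interior to an edge of the minimal subtree. Repeating, we reach $n=1$, contrary to the claim.
\end{proof}

\begin{proposition}\label{one}
If $\lambda=1$, then $G$ has an admissible action whose vertex groups are conjugate to subtori $\gen{H_v,s}$, where $v$ is a vertex of $T$ and $s\in Ht^k$ for some $k\geq1$.
\end{proposition}
\begin{proof}
By \ref{T2} and \ref{T3}, $f$ induces a surjective piecewise isometry of the finite graph $H\backslash T$. It is therefore bijective off a finite set and preserves measure. Since $|H_{f(x)}|\ge|H_x|$, equality holds off finitely many orbits. So $f$ is injective off finitely many orbits, and hence is an isometric embedding.

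It sends vertices to vertices and is injective on orbits of directions. So it permutes the finitely many orbits of directions at vertices, and no other point maps to a vertex. Thus $f$ is simplicial. The group $G$ acts on the direct limit of $(T,f)$, with $t$ acting as $f$. Apply Lemma~\ref{stabilizers} to the vertices and oriented edges, subdividing if necessary.
\end{proof}

\subsection{The limiting tree}
This subsection and the next prove the following.

\begin{proposition}\label{expanding}
If $\lambda>1$, then $\|\phi^n(a)\|_T$ is unbounded for some $a\in H$. Moreover, $G$ is hyperbolic relative to finitely many subtori $\gen{A,s}$, with $A\le H$ finitely generated and $s\in Ht^k$ for some $k\geq1$, such that:
\begin{enumerate}
\item each vertex group of $T$ lies in $A$ or meets $A$ in a finite group;
\item $\|\phi^n(a)\|_T$ is bounded for each $a\in A$.
\end{enumerate}
\end{proposition}

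As in \cite{GJLL}, the pseudo-metric $\lim\lambda^{-n}d(f^nx,f^ny)$ on $T$ defines an $\R$-tree, on which $f$ induces a homothety. Let $R$ be the direct limit under this homothety, and write $|pq|$ for distance in $R$. The group $G$ acts on $R$, with $g$ scaling distances by $\lambda^{\psi(g)}$. The natural map $h\colon T\to R$ is $H$-equivariant and isometric on edges. It satisfies $hf=th$ and $R=\bigcup t^{-n}h(T)$.

Let $T_n=f^n(T)$, with $H$ acting through $\phi^n$. By \ref{T1}, $T_1$ and $T$ dominate each other, so $f$ is a quasi-isometric embedding. Hence $f([x,y])$ lies in a uniform neighborhood of $[fx,fy]$. Summing a geometric series gives a constant $C$ such that
\begin{equation}\label{bcc}
h([x,y])\text{ lies in the $C$-neighborhood of }[hx,hy]\qquad(x,y\in T).
\end{equation}

A segment is \emph{legal} if $h$ is injective on it. An \emph{illegal turn} is a pair of directions at a vertex that are identified by $h$. Write $x\approx y$ if $f^nx=f^ny$ for some $n$.

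There are arbitrarily long legal segments. A long one contains two coherently oriented edges in the same orbit, so some $a\in H$ has a legal axis. This element is loxodromic in $R$, and $\|\phi^n(a)\|_T=\lambda^n\|a\|_T$.

\begin{lemma}\label{directions}
\begin{enumerate}
\item If $\gamma,\gamma'\colon[0,r]\to T$ are legal segments with $h\gamma=h\gamma'$, then $\gamma(\tau)\approx\gamma'(\tau)$ for $0<\tau<r$.
\item The stabilizer in $N$ of a direction in $R$ has order at most $m$. In particular, only boundedly many directions at vertices of $T$ have the same image in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $C<\tau<r-C$, then by \eqref{bcc} the point $\gamma(\tau)$ lies on neither $[\gamma(0),\gamma'(0)]$ nor $[\gamma(r),\gamma'(r)]$. So it lies on $\gamma'$, and it equals $\gamma'(\tau)$. Applying this to $f^n\gamma$ and $f^n\gamma'$ gives (1).

Finitely many elements of $N$ that fix a direction fix a common arc. After conjugation, they lie in $H$ and the arc is $h\gamma$ with $\gamma$ legal. For large $n$, their images under $\phi^n$ fix the middle third of $f^n\gamma$. So there are at most $m$ of them.
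\end{proof}

The next lemma is what controls the failure of surjectivity.

\begin{lemma}\label{overlap}
For every $\epsilon>0$ there is $n$ with the following property. If $g\in N$ and $h(e)\cap gh(e')$ has length at least $\epsilon$ for some edges $e,e'$ of $T$, then $g\in N_n$.
\end{lemma}
\begin{proof}
It suffices to show that for fixed $e,e'$ there are finitely many such $g$. Otherwise there are distinct $g_i$ that map a fixed arc of $h(e')$ into $h(e)$ and converge on it. By Lemma~\ref{directions}(2), we may assume that their restrictions are distinct. For large $i\ne j$, the elements $g_j^{-1}g_i$ are then loxodromic, with arbitrarily small translation length, and their axes contain a fixed arc $h(J)$ with $J\subseteq e'$.

Suppose that the axes of $a,b\in N$ have an overlap that is long compared with $m$ times their translation lengths. Then the commutators $[a^j,b]$, $0\le j\le m$, fix a common arc, so two of them coincide. Thus $b$ commutes with a power of $a$, and the axes agree. Call a line in $R$ \emph{dense} if it is the axis of elements of $N$ of arbitrarily small translation length. We conclude that $h(J)$ lies in a dense line, and that distinct dense lines share at most one point.

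Choose $n_1$ such that $f^{n_1}(J)$ is longer than every edge, and let $U$ be the closure of $\bigcup_{n\ge n_1}Hf^n(J)$. It meets each edge in at most two intervals, each of which contains an endpoint and is mapped into a dense line. It is $f$-invariant and contains an axis. If $U\ne T$, collapsing $U$ would contradict \ref{T1}. So every arc of $R$ is covered by finitely many dense lines.

The dense lines thus form a $G$-invariant transverse covering of $R$. By \cite[Lemma 4.7]{Gui}, its skeleton is a simplicial tree $S$. (The skeleton is the incidence graph between the dense lines and the points lying on at least two of them.) By Lemma~\ref{directions}(2), $H$ acts on $S$ with finite edge stabilizers. It fixes no point of $R$, and it preserves no line because it is not virtually cyclic. So its minimal subtree in $S$ is a non-trivial splitting dominated by $T$. The element $t$ maps this subtree isometrically into itself, which contradicts $\lambda>1$.
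\end{proof}

\begin{lemma}\label{paths}
Let $L\le N$, and let $\Gamma$ be an $L$-invariant simplicial graph whose vertices are points of $R$ and whose edge set is cofinite. For each $k$:
\begin{enumerate}
\item The circuits of length $k$ form a cofinite set, and each edge lies in finitely many of them.
\item There is a cofinite set $\calB_k$ of paths such that every embedded path of length at most $k$ is a concatenation of members of $\calB_k$ whose endpoints occur in order along a segment of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\calB_1$ be the set of oriented edges. Obtain $\calB_{j+1}$ from $\calB_j$ by adding the concatenations of two members, from $p$ to $q$ and from $q$ to $p'$, such that $[q,p]$ and $[q,p']$ begin with the same direction. By Lemma~\ref{directions}(2), each $\calB_j$ is cofinite. Given an embedded path or a circuit, start from its edges and merge consecutive pieces as long as this is possible. For a path this gives (2). A circuit merges into a single piece, because $R$ is a tree. Since edge stabilizers are finite, (1) follows.
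\end{proof}

A \emph{Nielsen arc} is a segment $[x,y]\subseteq T$ with exactly one illegal turn such that $hx=hy$ and $x\not\approx y$. If $[x,y]$ is a Nielsen arc, then so is $[fx,fy]$.

\begin{lemma}\label{nielsen}
\begin{enumerate}
\item The Nielsen arcs form a cofinite set, and each illegal turn lies in boundedly many of them.
\item For $x,y\in T$ and all large $n$, the segment $[f^nx,f^ny]$ is a concatenation of Nielsen arcs and of legal segments whose lengths add up to $|h(f^nx)\,h(f^ny)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{directions}(2), the illegal turns form a cofinite set. Fix one. A Nielsen arc through it consists of two legal legs $\gamma,\gamma'$ with $h\gamma=h\gamma'$, of length $r\le C$ by \eqref{bcc}. For $0<\tau<r$ we have $\gamma(\tau)\approx\gamma'(\tau)$. By \ref{T1}, the stabilizers of these two distinct points generate an elliptic subgroup, so one of the points has finite valence. Together with Lemma~\ref{directions}(2), this leaves finitely many ways to continue the legs past each vertex. So there are finitely many possible pairs of edge paths carrying the legs. Such a pair determines $r$ as the least $\tau$ with $\gamma(\tau)\not\approx\gamma'(\tau)$. This proves (1).

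The number of illegal turns in $[f^nx,f^ny]$ does not increase with $n$, so for (2) we may assume it is constant. Let $\sigma_0,\dots,\sigma_k$ be the maximal legal segments of $[x,y]$. Those of $[f^nx,f^ny]$ are then $f^n(\sigma_j^n)$, for nested closed intervals $\sigma_j^n\subseteq\sigma_j$. Put $[x_j,y_j]=\bigcap_n\sigma_j^n$, so that $x_0=x$ and $y_k=y$. The lengths of these intervals add up to $|h(x)\,h(y)|$. The subsegment $[f^ny_{j-1},f^nx_j]$ of $[f^nx,f^ny]$ has length $o(\lambda^n)$ and at most one illegal turn. So for large $n$ it is a point or a Nielsen arc.
\end{proof}

\begin{lemma}\label{marked}
There is a non-empty cofinite $H$-set $M\subseteq T$ with $f(M)\subseteq M$, containing the endpoints of all Nielsen arcs and all vertices with infinite stabilizer, such that:
\begin{enumerate}
\item the equivalence relation $hx=hy$ on $M$ is generated by a cofinite set $\calE$ of pairs;
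\item every point of $R$ with infinite stabilizer in $H$ lies in $h(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\calN_n$ be the $H$-set of Nielsen arcs contained in $T_n$. The leaves of $T_n$ are images of vertices of $T$. An illegal turn in $T_n$ is based at the image of a vertex or at a branch point of $T_n$. By Lemmas~\ref{access}(1), \ref{directions}(2) and \ref{nielsen}(1), the number of orbits in $\calN_n$ is therefore bounded independently of $n$. So the direct limit of the $\calN_n$ under $f$ is cofinite. Represent each of its orbits by an arc $[f^nx,f^ny]$, and let $\calE_0$ be the union of the orbits of these pairs $(x,y)$. Then whenever $[f^nx,f^ny]$ is a Nielsen arc, there is $(x',y')\in\calE_0$ with $x\approx x'$ and $y\approx y'$.

Some iterate of some edge covers a translate of that edge, so there is a point $x_0$ with $f^kx_0\in Hx_0$ for some $k\ge1$. Let $M$ be the smallest set invariant under $H$ and $f$ that contains $x_0$, the points occurring in $\calE_0$, the endpoints of Nielsen arcs and the vertices with infinite stabilizer. It is cofinite.

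The stabilizer of the $\approx$-class of $x\in M$ is $\bigcup_n\phi^{-n}(H_{f^nx})$. By \ref{T1}, this group is finite or a vertex group, so it is finitely generated. Hence the relation $\approx$ on $M$ is generated by a cofinite set $\calE_1$. If $hx=hy$, then by Lemma~\ref{nielsen}(2) some $[f^nx,f^ny]$ is a concatenation of members of $\calN_n$. So $\calE=\calE_0\cup\calE_1$ satisfies (1).

Let $a\in H$ have infinite order and fix $p\in R$. By Lemma~\ref{directions}(2), $p$ is its only fixed point, so $p=hx$ for some $x\in T$. If $x\approx ax$, then $a$ fixes a vertex of $T$, and this vertex lies in $M$ and maps to $p$. Otherwise, Lemma~\ref{nielsen}(2) applied to $x$ and $ax$ shows that $f^nx$ is an endpoint of a member of $\calN_n$ for some $n$. Then $x\approx x'$ for some $x'\in M$. This proves (2).
\end{proof}

\subsection{Flaring}
We use two results on hyperbolic graphs.

\begin{itemize}
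\item \emph{Collapsing} \cite[Propositions 2.5 and 2.6]{KR}. If disjoint, uniformly quasiconvex sets of vertices of a hyperbolic graph are collapsed to points, then the quotient is hyperbolic, and images of geodesics are uniformly Hausdorff close to geodesics.
\item \emph{Combination} \cite{BF,KS}. Consider a tree of uniformly hyperbolic spaces whose edge spaces are uniformly quasi-isometrically embedded. Its total space is hyperbolic if there is $n$ with the following property. For every $\kappa$, if two $\kappa$-Lipschitz sections over a geodesic of length $2n$ are sufficiently far apart in the middle fiber, then they are at least twice as far apart in one of the end fibers.
\end{itemize}

Subdivide $T$ at $M$, and let $\ell_0$ be the least length of an edge. Let $\widehat T$ be obtained by identifying the points of $M$ that have the same image in $R$. We regard $V_0=h(M)$ as a subset of $\widehat T$, whose path metric is denoted $\hat d$. Note that $tV_0\subseteq V_0$, and that $|pq|\le\hat d(p,q)$ and $\hat d(tp,tq)\le\lambda\hat d(p,q)$.

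Fix a connected $H$-invariant simplicial graph $\Gamma_0$ on $V_0$ with cofinite edge set. The vertices of $\widehat T$ outside $V_0$ have finite stabilizers, so the metric of $\Gamma_0$ is bi-Lipschitz equivalent to $\hat d$ on $V_0$.

\begin{lemma}\label{qi}
The graph $\widehat T$ is hyperbolic, and $t\colon V_0\to V_0$ is a quasi-isometric embedding for $\hat d$.
\end{lemma}
\begin{proof}
The sets $\Lambda_p=M\cap h^{-1}(p)$ are uniformly quasiconvex by Lemma~\ref{marked}(1), so $\widehat T$ is hyperbolic.

Let $r\colon T\to T$ be the nearest point projection to $T_1$ followed by an equivariant Lipschitz map $T_1\to T$. Then $r(\phi(a)x)=ar(x)$, and $rf$ is at bounded distance from the identity. It suffices to show that the sets $r(\Lambda_p)$ have uniformly bounded images in $\widehat T$, since $r$ then induces a coarsely Lipschitz left inverse to $t$.

Each edge of $T$ is crossed by the segments of finitely many pairs in $\calE$. So the set $\calE'$ of pairs whose segment shares an arc with $T_1$ is $\phi(H)$-cofinite. The map $r$ is constant on every other pair in $\calE$. Thus $r(\Lambda_p)$ is a point, except for finitely many $\phi(H)$-orbits of $p$. For those $p$, it is a finite union of orbits of $\phi^{-1}(H_p)=H_{t^{-1}p}$. By Lemma~\ref{marked}(2), this group is finite or fixes a point of $\widehat T$.
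\end{proof}

Define the \emph{excess} $E(p,q)=\hat d(p,q)-|pq|\geq0$.

\begin{lemma}\label{decay}
There is a non-increasing sequence $\theta_n\to0$ such that $E(t^np,t^nq)\le\theta_n\hat d(p,q)$ for all $p,q\in V_0$.
\end{lemma}
\begin{proof}
Given three points of $V_0$, let $c$ be the median of three lifts in $T$. By the collapsing result and \eqref{bcc}, its images lie uniformly close to all three sides of the triangle, both in $\widehat T$ and in $R$. So $E(p,q)=E(p,c)+E(c,q)+O(1)$ for each side. Since $E\ge0$, there is a constant $C'$ with
\[E(p,p')\le E(p,q)+E(q,p')+C'.\]

By Lemma~\ref{nielsen}(2), for fixed $p,q$ we have $E(t^np,t^nq)=0$ for all large $n$. This holds uniformly for the endpoints of the paths in the cofinite set $\calB_k$ of Lemma~\ref{paths}. By Lemma~\ref{paths}(2), it then holds uniformly for all pairs at distance at most $k$ in $\Gamma_0$. Now cut a geodesic of $\Gamma_0$, of length $l$, into $\lceil l/k\rceil$ pieces of length at most $k$. For $n$ large in terms of $k$ alone, its endpoints satisfy $E(t^np,t^nq)\le C'l/k$.
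\end{proof}

Let $B$ be the Bass--Serre tree of $G=H*_\phi$. Its vertex $b=gH$ has the \emph{parent} $b^+=gt^{-1}H$, and every geodesic in $B$ first ascends and then descends. Put $V_b=gV_0$ and $\Gamma_b=g\Gamma_0$, so that $V_b\subseteq V_{b^+}$. On $V_b$ define
\[d_b(p,q)=\hat d(g^{-1}p,g^{-1}q),\qquad u_b(p,q)=\lambda^{-\psi(g)}|pq|,\qquad E_b=d_b-u_b.\]
If $b'$ lies $n$ steps above $b$, then
\begin{equation}\label{up}
u_{b'}=\lambda^nu_b,\qquad E_{b'}\le\theta_nd_b.
\end{equation}

Apply Lemma~\ref{overlap} with $\epsilon=\ell_0/4$, and let $n_0$ exceed the resulting $n$. Suppose that $b$ and $b'$ both lie $n_0$ steps below their first common ancestor. Then for $p,q\in V_b$ and $p',q'\in V_{b'}$,
\begin{equation}\label{turn}
\text{the $u_b$-length of }[p,q]\cap[p',q']\ \le\ \tfrac14\big(d_b(p,q)+d_{b'}(p',q')\big).
\end{equation}
Indeed, we may take $b=H$ and $b'=gH$ with $g\in N\setminus N_{n_0-1}$. The intersection is covered by at most $d_b(p,q)/\ell_0$ arcs $h(e)$, and also by at most $d_{b'}(p',q')/\ell_0$ arcs $gh(e')$. So it is a union of at most $(d_b(p,q)+d_{b'}(p',q'))/\ell_0$ intervals, each shorter than $\epsilon$.

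Let $Z$ be the disjoint union of the graphs $\Gamma_b$, with a \emph{vertical} edge from $(b,p)$ to $(b^+,p)$ for each $p\in V_b$. By Lemma~\ref{qi}, it is a tree of hyperbolic spaces with quasi-isometrically embedded edge spaces. In particular, distance in a fiber is bounded by a function of distance in $Z$.

\begin{lemma}\label{flare}
There is a sequence $\epsilon_n\to0$ such that, for every geodesic $b_{-n},\dots,b_n$ in $B$ and all $p,q\in\bigcap V_{b_i}$,
\[d_{b_0}(p,q)\le\epsilon_n\max\{d_{b_{-n}}(p,q),d_{b_n}(p,q)\}.\]
For two arbitrary $\kappa$-Lipschitz sections, the same holds with an additive error depending on $\kappa$ and $n$.
\end{lemma}
\begin{proof}
Let $D$ be the maximum, and let $n$ be large. By symmetry, the highest vertex is $b_k$ with $k\ge0$. By \eqref{up}, $E_{b_0}\le\theta_nD$, so it remains to bound $u_{b_0}$.

If $k\ge2n/3$, then $D\geq u_{b_n}=\lambda^{2k-n}u_{b_0}\ge\lambda^{n/3}u_{b_0}$. Otherwise, put $b=b_{k-n_0}$ and $b'=b_{k+n_0}$. Then $u_b=u_{b'}$, and \eqref{turn} gives $u_b\le\frac12(E_b+E_{b'})$. Both vertices lie at least $j=\lfloor n/3\rfloor-n_0$ steps above the corresponding ends. Hence $u_{b_0}\le\lambda^{n_0}u_b\le\lambda^{n_0}\theta_jD$.

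Now take two sections, with values $p,q$ at $b_{-n}$ and $p',q'$ at $b_n$. Up to errors bounded in terms of $\kappa$ and $n$, they equal $p,q$ along the ascending part and $p',q'$ along the descending part. Comparing at $b_k$, the segments $[p,q]$ and $[p',q']$ coincide except for bounded ends. The same computation applies, with bounded additive errors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expanding}]
We have already found an element with unbounded translation lengths. By Lemma~\ref{flare} and the combination theorem, $Z$ is hyperbolic. For $p\in GV_0$, the vertices $(b,p)$ span an isometrically embedded vertical tree $Z_p$. Collapsing these trees shows that the graph $\Gamma=\bigcup_b\Gamma_b$ on $GV_0$ is hyperbolic. It is connected and has finitely many $G$-orbits of edges. An element fixing two points of $R$ lies in $N$, so the edge stabilizers are finite.

We check that $\Gamma$ is fine. A circuit $p_1,\dots,p_k$ through a given edge of $\Gamma_{b_0}$ lifts to a geodesic polygon in $Z$ containing that edge. Its sides are $k$ horizontal edges and $k$ segments in the trees $Z_{p_i}$. By thinness of polygons, a very long side in $Z_{p_i}$ stays at bounded distance from a side in some other $Z_{p_j}$ for a long time. Then $d_b(p_i,p_j)$ is bounded along a long segment of $B$, although it is always at least $\ell_0$. This contradicts Lemma~\ref{flare}.

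So all sides have length bounded in terms of $k$. The circuit therefore lies in the union of the $\Gamma_b$ over the vertices $b$ at bounded depth below a fixed ancestor $b_1$ of $b_0$. This union has finitely many orbits of edges under $G_{b_1}\le N$. By Lemma~\ref{paths}(1), there are finitely many such circuits.

By Bowditch's definition \cite{Bow12}, $G$ is hyperbolic relative to the vertex stabilizers of $\Gamma$. By Lemma~\ref{stabilizers}, these are conjugate to subtori $\gen{H_p,s}$ with $p\in V_0$. The group $H_p$ acts cofinitely on the connected graph with vertex set $\Lambda_p$ and edges from $\calE$. The vertex stabilizers of this action are finitely generated, so $H_p$ is too.

If $H_v\cap H_p$ is infinite, then $h(v)=p$ by Lemma~\ref{directions}(2), so $H_v\le H_p$. Finally, let $a\in H_p$ and $x\in\Lambda_p$. The segment $[f^nx,f^n(ax)]$ is eventually a concatenation of a bounded number of Nielsen arcs. So $\|\phi^n(a)\|_T$ is bounded.
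\end{proof}

\subsection{Proof of Theorem~\ref{B}}\label{sec:induction}
Call a hyperbolic group \emph{good} if the mapping tori of all its injective endomorphisms are tame. Virtually cyclic groups are good.

\begin{lemma}\label{oneended}
One-ended hyperbolic groups are good.
\end{lemma}
\begin{proof}
Such a group $H$ is co-Hopfian, by Sela \cite{Sel} in the torsion-free case and Moioli \cite{Moi} in general. So $\phi$ is an automorphism, and $G$ acts on Bowditch's canonical JSJ tree of $H$ \cite{Bow98}. Edge stabilizers in $H$ are two-ended, and vertex stabilizers are quasiconvex and are two-ended, rigid or hanging Fuchsian. If $H$ is virtually a closed surface group, we take a single Fuchsian vertex instead. Each stabilizer $G_x$ is a subtorus with base $H_x$, so the action is admissible.

Suppose that $H_x$ is non-elementary and that an element of $G_x\setminus H$ centralizes a finite index subgroup of $H_x$. Then $G_x$ is a block, because the elements that centralize some finite index subgroup of $H_x$ form a two-ended normal subgroup. This applies to the rigid vertices, since a finite index subgroup of $\Out(H)$ acts on each rigid vertex group by conjugation \cite[Theorem 5.1]{Lev}.

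At a Fuchsian vertex $v$, choose a characteristic finite index surface subgroup $\pi_1\Sigma\le H_v$. The two-ended group $G_v/\pi_1\Sigma$ acts on $\Sigma$ by mapping classes. It preserves the canonical reduction system of its infinite cyclic normal subgroups. So $G_v$ acts admissibly on the dual tree, and we refine the JSJ tree at $v$ accordingly. The periodic pieces give blocks, by the previous paragraph. By Thurston's hyperbolization theorem (see \cite{Ota}) and Mostow--Prasad rigidity, the pseudo-Anosov pieces give groups acting properly on $\mathbb H^3$ with finite covolume. These are hyperbolic relative to virtually $\Z^2$ blocks. Lemma~\ref{closure} now applies.
\end{proof}

\begin{lemma}\label{bounded}
Suppose that $H$ has an invariant splitting $T_0$ with good vertex groups, and that $\|\phi^n(a)\|_{T_0}$ is bounded for each $a\in H$. Then $G$ is tame.
\end{lemma}
\begin{proof}
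Fix $m$ and induct on $\lfloor6m\beta(H)\rfloor$. We may assume that $T_0$ is non-trivial and that $H$ has infinitely many ends. If $T_0$ is not degenerate, then $\lambda=1$ by the first assertion of Proposition~\ref{expanding}. So by \eqref{degenerate}, Proposition~\ref{one} and Lemma~\ref{closure}, it suffices to treat subtori $\gen{A,s}$ where $s\in Ht^k$ and $A$ is a vertex group of a non-trivial minimal splitting dominated by $T_0$.

Each vertex group of $T_0$ lies in $A$ or meets it in a finite group. So the minimal subtree of $A$ in $T_0$ satisfies the hypotheses of the lemma for conjugation by $s$. By Lemma~\ref{access}(2), the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We show that $H$ is good, again by induction on $\lfloor6m\beta(H)\rfloor$. By Lemma~\ref{oneended}, we may assume that $H$ has infinitely many ends. Then the vertex groups of every non-trivial minimal splitting are good. By Dunwoody's accessibility theorem \cite{Dun}, there is a splitting $T_0$ with finite or one-ended vertex groups. It is invariant because $\phi$ is injective.

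If $T_0$ is degenerate, use \eqref{degenerate}. If $\lambda=1$, use Proposition~\ref{one} and Lemma~\ref{closure}. If $\lambda>1$, let $\gen{A,s}$ be one of the subtori of Proposition~\ref{expanding}. The minimal subtree of $A$ in $T$ is a splitting whose vertex groups are finite or are vertex groups of $T$. So $A$ is hyperbolic, and $\gen{A,s}$ is tame by Lemma~\ref{bounded}. By Lemma~\ref{closure}, $G$ is tame.
\end{proof}

\section{Finite index rigidity}

We treat relatively hyperbolic groups first, then block groups, and then combine the two cases.

\subsection{Finite index rigidity for relatively hyperbolic groups}\label{sec:relhyp}
In this subsection $G$ and $\calP$ are as in Theorem~\ref{C}. A finitely generated group with infinitely many ends has $0<\beta<\infty$, and so is FIR (see also \cite{Syk}). We therefore assume that $G$ is one-ended.

Let $X\supseteq G$ be the Groves--Manning cusped graph \cite{GM}. It is locally finite and hyperbolic, and $G$ acts properly on it. Put $V=G\sqcup\calP$. For $g\in G$, let $B_g=\{g\}$ and $\bar g=g$. For $P\in\calP$, let $B_P$ be its horoball and $\bar P\in\partial X$ its parabolic point. The sets $B_v$ cover $X$, are uniformly quasiconvex and form a locally finite family. Bounded neighborhoods of two of them have bounded intersection.

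Fix a large even integer $D$. Let $K$ be the flag complex on $V$ in which $u$ and $v$ are adjacent when $d(B_u,B_v)\le D$. It has finitely many orbits of simplices and finite edge stabilizers. Each edge lies in finitely many simplices, because three pairwise close quasiconvex sets come uniformly close to a common point.

For a finite set $\sigma\subseteq V$ with $|\sigma|\geq2$, let $Q_\sigma$ be the union of all geodesics between the points $\bar v$, $v\in\sigma$. These sets are uniformly quasiconvex.

\begin{lemma}\label{rips}
Let $Q$ be $X$ or one of the sets $Q_\sigma$. Then the subcomplex $K_Q$ spanned by the vertices $v$ with $B_v\cap Q\ne\emptyset$ is contractible.
\end{lemma}
\begin{proof}
This is Rips' argument. We write $O(1)$ for constants independent of $D$ and $Q$. Fix $q\in Q$. In a finite subcomplex, choose $v$ maximizing $d(q,B_v)$. If this distance is at most $D/2$, then the subcomplex lies in a simplex. Otherwise, let $y$ be the point at distance $D/2$ from $B_v$ on a shortest path from $q$ to $B_v$. It is within $O(1)$ of $Q$, and hence of some $B_{v'}$ with $v'\in K_Q$.

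Let $u$ be a neighbor of $v$ in the subcomplex. Consider the pentagon formed by shortest paths from $q$ to $B_u$ and to $B_v$, a shortest path between these sets, and geodesics close to each of them. Its thinness, together with $d(q,B_u)\le d(q,B_v)$, gives $d(y,B_u)\le D/2+O(1)$. So $v'$ is equal or adjacent to $v$ and to all such $u$. Moving $v$ to $v'$ is a homotopy that decreases $d(q,B_v)$, and we repeat.
\end{proof}

For small $\epsilon>0$, the usual chain construction gives a visual metric $d_1$ on $V$ such that $d_1(u,v)$ is comparable to $e^{-\epsilon d(1,[\bar u,\bar v])}$ for $u\ne v$. Put $d_g(u,v)=d_1(g^{-1}u,g^{-1}v)$. Rays to parabolic points leave every neighborhood of $G$. So for fixed $u,v$ and $\theta>0$,
\begin{equation}\label{finite}
d_g(u,v)\ge\theta\quad\text{for only finitely many }g\in G.
\end{equation}

For $j\ge1$, let $\calC^j$ be the space of rational alternating $j$-cochains on the full simplex on $V$ that are finitely supported on each $G$-orbit. Let $\Delta$ be the kernel of the augmentation $\Q V\to\Q$. In positive degrees, the chain complexes of $K$ and of the full simplex are projective resolutions of $\Delta$. Hence restriction gives isomorphisms
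\[H^k(\calC)\cong H^k_c(K;\Q)\cong\Ext^{k-1}_{\Q G}(\Delta,\Q G)\qquad(k\ge2).\]

\begin{lemma}\label{cocycle}
There are $k\ge2$, $\rho>0$ and a cocycle $\omega\in\calC^k$ with non-zero class that vanishes on all simplices of $d_1$-diameter less than $\rho$.
\end{lemma}
\begin{proof}
Suppose first that all the groups above vanish. Since $\Delta$ has a finite resolution by finitely generated projective modules, it is then projective. Its dual $\Hom_{\Q G}(\Delta,\Q G)$ is the module of finitely supported $1$-cocycles on $K$. Such a cocycle is the coboundary of a function on $V$. As $G$ is one-ended, we may take this function to be finitely supported on $G$. It then vanishes on $\calP$, because each $P$ has infinitely many neighbors in $G$.

So the dual is freely generated by the map $\pi\colon\Delta\to\Q G$ that forgets the coefficients of $\calP$. Finitely generated projective modules are reflexive, so $\pi$ is an isomorphism. But $\pi$ is not surjective if $\calP=\emptyset$, and it is not injective otherwise, since then $|\calP|\geq2$.

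Thus there is a finitely supported $k$-cocycle $\omega_0$ on $K$ with $k\ge2$ and non-zero class. By Lemma~\ref{rips} and acyclic carriers, there is a chain map from the full simplex to $K$ that is the identity on $K$ and carries $\sigma$ into $K_{Q_\sigma}$. Let $\omega$ be the pullback of $\omega_0$.

If $\omega(\sigma)\ne0$, then $Q_\sigma$ meets both $B_u$ and $B_v$ for one of finitely many edges $uv$. All geodesics from $B_u$ to $B_v$ meet a fixed bounded set. So $Q_\sigma$ meets a fixed ball about $1$, and the $d_1$-diameter of $\sigma$ is at least some $\rho>0$. By \eqref{finite}, $\omega\in\calC^k$.
\end{proof}

For a triple $\tau$ in $V$, let $w_g(\tau)$ be the $d_g$-length of its shortest side if its $d_g$-diameter is at least $\rho/2$, and let $w_g(\tau)=0$ otherwise.

\begin{lemma}\label{weights}
There is $W$ such that $\sum_{g\in G}w_g(\tau)\le W$ for all $\tau$.
\end{lemma}
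\begin{proof}
We may assume that the three points are distinct. Let $c$ be a center of the corresponding geodesic triangle in $X$. If $w_g(\tau)\ne0$, then $g$ is within a bounded distance of one of its sides. For each integer $j$, only boundedly many such $g\in G$ have $d(g,c)=j$. Each of them is at distance at least $j-O(1)$ from one of the sides, so $w_g(\tau)=O(e^{-\epsilon j})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\eta\colon G_1\to G_2$ be the given isomorphism. There is an $\eta$-equivariant map $F\colon V\to V$, and likewise an $\eta^{-1}$-equivariant map in the opposite direction. Both act on $\calC$. Their compositions are equivariantly chain homotopic to the identity, by the prism operator. So $F^*$ is an automorphism of $H^k(\calC)$.

We claim that for every $g\in G$,
\begin{equation}\label{lower}
\sum_{\tau}w_g(F\tau)\ge\rho/4,
\end{equation}
where $\tau$ runs over the triangles of $K$. Suppose not, and measure distances with $d_g$. Call a simplex $\sigma$ of $K$ \emph{large} if $F\sigma$ has diameter at least $\rho/2$. By \eqref{finite}, there are finitely many large simplices.

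In each large triangle, select a side whose image is shortest. The selected sides form a finite graph whose image has total length less than $\rho/4$. Modify $F$ by sending all vertices in each component of this graph to the image of one of them. The resulting map $F_1$ is within $\rho/4$ of $F$.

Let $\sigma$ be a $k$-simplex of $K$. If $\sigma$ is large, then it contains a large triangle, because $k\ge2$. In that case $F_1$ identifies two of its vertices. If $\sigma$ is not large, then $F_1\sigma$ has diameter less than $\rho$. Hence $F_1^*(g\omega)=0$ on $K$.

The prism operator expresses $F^*(g\omega)-F_1^*(g\omega)$ as the coboundary of a $(k-1)$-cochain. This cochain is supported on large simplices, since $F\sigma\cup F_1\sigma$ has diameter less than $\rho$ for all other $\sigma$. So $F^*(g\omega)$ is trivial in $H^k_c(K;\Q)$. This is a contradiction, and \eqref{lower} follows.

For $a\in G_1$ we have $w_{\eta(a)g}(F(a\tau))=w_g(F\tau)$. Let $n_2$ be the number of $G$-orbits of triangles of $K$. Summing \eqref{lower} over $G_2\backslash G$ and using Lemma~\ref{weights}, we get
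\[\frac\rho4[G:G_2]\le\sum_{\tau\in G_1\backslash\{\text{triangles}\}}\ \sum_{g\in G}w_g(F\tau)\le Wn_2[G:G_1].\]
So the ratio of $\eta$ is at most $4Wn_2/\rho$. The same bound applies to all positive and negative powers of $\eta$. Hence the ratio is $1$.
\end{proof}

\subsection{Finite index rigidity for block groups}
We return to $G=H*_\phi$. Let $P\le G$. A \emph{class} of $P$ is a commensurability class of infinite cyclic subgroups of $P$. Its \emph{representatives} are the generators of these subgroups. A \emph{flat} is a commensurability class of $\Z^2$ subgroups. The group $P$ acts on classes and flats by conjugation.

Two distinct classes \emph{commute} if they have commuting representatives, in which case they span a flat. A class is \emph{transverse} if it is not in $N$. An element that fixes a transverse class centralizes one of its representatives, since conjugation preserves $\psi$.

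\begin{definition}
A class $z$ is a \emph{fiber} of $P$ if $P_z$ contains a non-abelian free group. A pair of classes $(w,b)$ is \emph{dilating} if they have representatives $s,a$ with $sa^is^{-1}=a^j$ and $0<|i|<|j|$. Such a pair is \emph{branching} in $P$ if some representative of $w$ fixes a class of $P$ other than $w$ and $b$.
\end{definition}

These notions are invariant under commensurations of $P$.

\begin{lemma}\label{classes}
\begin{enumerate}
\item Fibers are transverse.
\item If a class $b$ in $N$ lies in a flat, then $G_b$ is virtually $\Z^2$. The stabilizer of every flat is virtually $\Z^2$.
\item A class $z$ that is not a fiber of $P$ lies in at most one flat of $P$. If $z$ is also transverse, then $P_z$ is virtually $\Z$ or $\Z^2$.
\item If $(w,b)$ is dilating, then $w$ is transverse, $b$ is in $N$ and lies in no flat, and the stabilizer of the pair is two-ended.
\end{enumerate}
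\end{lemma}
\begin{proof}
If $b$ is in $N$, then $N_b$ is locally virtually cyclic, so $G_b$ is amenable. This gives (1).

For (2), after conjugation we may assume that $b$ has a representative $a\in H$ commuting with some $s\in Ht^k$, $k\geq1$. The two-ended groups $sH_bs^{-1}\le H_b$ contain $\gen a$ with the same index, so they are equal. Hence $N_b=\bigcup s^{-n}H_bs^n=H_b$, and $G_b$ is virtually $\Z^2$. Every flat meets $N$ in exactly one class, which gives the second assertion.

For (3), by (2) we may assume that $z$ is transverse. Then $P_z\cap N$ is finite or has a single class $b$. In the latter case $b$ commutes with $z$, and $P_z\le G_b$.

In (4), the first two assertions follow from the relation $sa^is^{-1}=a^j$, the hyperbolicity of the groups $N_n$, and (2). An infinite order element of $N$ fixing both classes would represent $b$ and commute with a representative of $w$. So the stabilizer of the pair meets $N$ in a finite group.
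\end{proof}

Let $P=\gen{A,s}$ be a block. Suppose first that $A$ is non-elementary. Then the class fixed by $P$ is transverse, and it has a central representative $c\in As^k$ with $k\geq1$. Hence
\begin{equation}\label{inner}
s^k\text{ acts on $A$ as an inner automorphism.}
\end{equation}
In this case $P/\gen c$ is hyperbolic, every other class has virtually $\Z^2$ stabilizer, and there are no dilating pairs.

Suppose instead that $A$ is virtually cyclic. Then $P$ has no fibers and at most one class in $N$. If it has a dilating pair, then it has no flats, and so it has no branching pairs.

When $P$ acts admissibly on a tree $S$ and $z$ is a class or a flat, we let $S_z$ be the subtree of points fixed by some representative of $z$. The following facts will be used repeatedly.

\begin{itemize}
\item Fibers are elliptic, because the stabilizer of a loxodromic class preserves its axis and is amenable.
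\item For a flat $E$, the tree $S_E$ is finite. Indeed, its edges fall into finitely many $P_E$-orbits, and these are finite by Lemma~\ref{classes}(2).
\item If $(w,b)$ is dilating, then $S_b$ is a single vertex. Indeed, $b$ is elliptic, and by Lemma~\ref{classes}(4) it lies in no edge group.
\end{itemize}

\begin{proposition}\label{cofinite}
Let $P$ be a block group.
\begin{enumerate}
\item The commuting pairs of fibers form a cofinite set.
\item The fibers form a cofinite set. Each fiber $z$ has a representative $c$, central in $P_z$, such that $P_z/\gen c$ is hyperbolic.
\item The branching pairs form a cofinite set. For each class $w$, the dilating pairs $(w,b)$ form a $P_w$-cofinite set.
\end{enumerate}
\end{proposition}
\begin{proof}
We first note that (1) implies the following statement.
\begin{itemize}
\item[$(*)$] If $\calM$ is a cofinite set of classes, then each flat contains finitely many members of $\calM$, and the commuting pairs in $\calM$ form a cofinite set.
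\end{itemize}
Indeed, the stabilizer $P_E$ of a flat has finite orbits on the classes in $E$. Conjugate pairs spanning $E$ are conjugate under $P_E$, so $E$ contains finitely many fibers. A non-fiber in $E$ determines $E$, so $E$ contains finitely many of its conjugates. Both parts of $(*)$ follow.

The proposition holds for blocks. Suppose that $P$ acts admissibly on $S$ and that the proposition holds for the vertex groups. Let $\calM_v$ consist of the fibers of $P_v$ and the classes of the two-ended stabilizers of edges at $v$. This set is $P_v$-cofinite.

We claim that a fiber $z$ of $P$ lying in an elliptic flat $E$ belongs to $\calM_v$ for some $v\in S_E$. Otherwise, for each $v\in S_E$, the flat $E$ is the only flat of $P_v$ containing $z$, and every edge of $S_z$ at $v$ lies in $S_E$. So $S_z=S_E$ is finite. Then a finite index subgroup of $P_z$ fixes a vertex $v$, and $z$ is a fiber of $P_v$. This contradiction proves the claim.

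(1) Two commuting fibers span an elliptic flat $E$. If $S_E$ contains an edge, then $E$ lies in one of finitely many orbits, and it contains finitely many fibers by the claim and $(*)$ for the vertex groups. If $S_E=\{v\}$, then both fibers lie in $\calM_v$, and $(*)$ for $P_v$ applies.

Now $(*)$ holds for $P$, so each edge group contains finitely many conjugates of any class. It follows that $P_z$ acts cocompactly on $S_z$ for every elliptic class $z$.

(2) Every fiber $z$ lies in some $\calM_v$. This is clear if $S_z$ is a vertex or contains an edge with two-ended stabilizer, and otherwise it follows from the claim. So the fibers form a cofinite set.

The groups $(P_v)_z$, $v\in S_z$, are finitely generated, by induction and Lemma~\ref{classes}(3). So $P_z$ is finitely generated. Hence $z$ has a representative $c$ that is central in $P_z$ and acts trivially on $S_z$. The group $P_z/\gen c$ is a finite graph of hyperbolic groups with virtually cyclic edge groups. It is virtually a subgroup of $N$, so it contains no Baumslag--Solitar group. By \cite{BF}, these two properties imply that it is hyperbolic.

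(3) A dilating pair $(w,b)$ lies in the vertex group $P_v$ for which $S_b=\{v\}$, and $v\in S_w$. So the second assertion follows by induction and cocompactness.

Now let $(w,b)$ be branching. Suppose first that $S_w=\{v\}$, and let a representative of $w$ fix a class $z$. Then $z$ is elliptic, since otherwise $S_w$ would contain its axis. This representative preserves $S_z$, so $v\in S_z$. Thus the pair is branching in $P_v$. The same is true if $S_w$ contains an edge at $v$ with virtually $\Z^2$ stabilizer. In the remaining case, $w$ is the class of a two-ended edge group, and the second assertion applies.
\end{proof}

\begin{proposition}\label{exist}
A block group $P$ with no commuting pair of fibers and no branching pair fixes one of its classes.
\end{proposition}
\begin{proof}
This holds for blocks. Let $P$ act admissibly on a tree $S$ that is not a point. The hypotheses pass to subgroups, so by induction each $P_v$ fixes one of its classes, say $z_v$. After collapsing edges, we may assume that $S$ is \emph{reduced}: if $e=vv'$ and $P_e=P_{v'}$, then $v$ and $v'$ are in the same orbit. We may also assume that $S$ is still not a point.

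Suppose that $P$ has a dilating pair with second member $b$, and let $S_b=\{v\}$. Since $b$ lies in no flat, $z_v=b$ and $P_v$ has no flats. So the stabilizer of an edge $e=vv'$ is two-ended, and its class $w$ forms a dilating pair with $b$. As this pair is not branching, $P_w$ fixes $b$, and $z_{v'}=w$. Then $P_{v'}\le P_w\le P_v$, so $P_{v'}=P_e$. But $P_v$ is not two-ended, so this contradicts reducedness.

Thus there are no dilating pairs. If $z_v$ is in $N$, it follows that $z_v$ lies in a flat. Then $P_v$ is virtually $\Z^2$, and it also fixes a transverse class. So we may take every $z_v$ to be transverse. Each $P_v$ is then virtually $\Z$ or $\Z^2$, or has $z_v$ as a fiber.

Let $e=vv'$ be an edge such that $P_e$ is two-ended and has infinite index in $P_v$. We claim that the class $w$ of $P_e$ is a fiber of $P$. The group $P_e$ has infinite index in $(P_v)_w$, because $w$ equals or commutes with $z_v$. Also $(P_{v'})_w\ne P_e$. Otherwise $z_{v'}=w$ and $P_{v'}=P_e$, contrary to reducedness. So $P_w$ contains the amalgam $(P_v)_w*_{P_e}(P_{v'})_w$, which contains a non-abelian free group.

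If $P$ has no fibers, it follows that every edge group has finite index in the adjacent vertex groups. Then $P$ fixes a class or a flat, and in both cases it fixes a class.

Suppose finally that $z$ is a fiber, and let $v\in S_z$. If $z_v$ is a fiber, then $z=z_v$, since distinct fibers do not commute. Otherwise $P_v$ is virtually abelian, and for the same reason all $P_v$-conjugates of $z$ equal $z$. So $P_v$ fixes $z$, and $z$ is the only fiber of $P$ in $P_v$.

Every edge $e$ at $v$ lies in $S_z$. This is clear if $P_e$ has finite index in $P_v$. Otherwise it follows from the claim if $P_e$ is two-ended, and from Lemma~\ref{classes}(2) if $P_e$ is virtually $\Z^2$. Hence $S_z=S$. So $z$ is the only fiber of $P$, and it is fixed.
\end{proof}

\begin{proposition}\label{volumes}
If $G$ is a block group with a branching pair or a commuting pair of fibers, then $G$ is FIR.
\end{proposition}
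\begin{proof}
Let $G'\le G$ have finite index. Suppose first that there are branching pairs. For such a pair $e=(w,b)$, choose representatives $s,a\in G'$ with $sa^is^{-1}=a^j$, and put
\[\nu_{G'}(e)=\frac{\big|\log|j/i|\big|}{[G'_e:\gen s]}>0.\]
This is independent of the choices, and $\nu_{G'}(e)=[G_e:G'_e]\,\nu_G(e)$. By Proposition~\ref{cofinite}(3) and \eqref{index}, the sum of $\nu_{G'}$ over the $G'$-orbits of branching pairs is a positive multiplicative function of $G'$.

Now let $\calV\neq\emptyset$ be the set of fibers that commute with another fiber. A \emph{length function} $x$ assigns a positive number to each representative of each class in $\calV$, with $x(s^i)=|i|x(s)$. Let $x$ be $G'$-invariant. For $z\in\calV$ and a fiber $w$ commuting with $z$, put
\[\vol_{G'}(z)=x(c)\,\xi\big(G'_z/\gen c\big),\qquad
\area_{G'}(z,w)=\frac{x(s)\,x(s')}{[G'_z\cap G'_w:\gen{s,s'}]}.\]
Here $c$ is a representative of $z$ that is central in $G'_z$, and $s,s'\in G'$ are commuting representatives of $z,w$.

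Both numbers are independent of the representatives. For the first, note that $G'_z\cap N$ embeds in $G'_z/\gen c$ with index proportional to $|\psi(c)|$, and hence to $x(c)$. When $G'$ is replaced by a finite index subgroup, each number is multiplied by the index of the corresponding stabilizer. Define
\[r_z(x)=\frac1{\vol_{G'}(z)}\sum_w\area_{G'}(z,w),\]
where $w$ runs over the $G'_z$-orbits of fibers commuting with $z$. By Proposition~\ref{cofinite}(1), the sum is finite. The length of $z$ cancels, so $r_z$ is linear in $x$. By \eqref{index}, it does not change when $G'$ is replaced by a finite index subgroup. Put
\[\Vol(G')=\inf\Big\{\sum_{z\in G'\backslash\calV}\vol_{G'}(z)\ \Big|\ x\text{ is $G'$-invariant and }r_z(x)\ge1\text{ for all }z\in\calV\Big\}.\]
This is a linear program in finitely many positive variables. The objective has positive coefficients, and each $r_z$ is non-zero with non-negative coefficients. So $0<\Vol(G')<\infty$. The definition uses only the group structure of $G'$.

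Let $G''$ be a finite index normal subgroup of $G'$. By \eqref{index}, the objective for $G''$ at a $G'$-invariant function is $[G':G'']$ times the objective for $G'$. Conversely, averaging a feasible $G''$-invariant function over $G'/G''$ preserves feasibility and the objective. Hence $\Vol(G'')=[G':G'']\Vol(G')$. Taking $G''$ normal in $G$ shows that $\Vol$ is multiplicative.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

\begin{lemma}\label{canonical}
Let $P'$ be a finite index subgroup of a block group $P$. Every embedding of $P'$ in a relatively hyperbolic group has elementary image.
\end{lemma}
\begin{proof}
If $P$ is a block, then the image commensurates an infinite cyclic subgroup. So it normalizes, and hence lies in, the maximal elementary subgroup containing that cyclic subgroup. If $P$ has an admissible action, then by induction the vertex stabilizers of $P'$ have elementary images. Adjacent ones have infinite intersection, so they all lie in the same maximal elementary subgroup. This subgroup is normalized by the image of $P'$, and so contains it.
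\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If some $\phi^k$ is inner, then $G$ has finite index subgroups $H\times\Z$ and $H\times2\Z$, so it is not FIR. Assume that no positive power of $\phi$ is inner. By \eqref{inner}, $G$ fixes no class.

If $G$ is a block group, then it is FIR by Propositions~\ref{exist} and~\ref{volumes}. Otherwise, by Theorem~\ref{B}, it is hyperbolic relative to proper block groups. Delete the two-ended ones, and let $\calP$ be the set of conjugates of the rest.

Let $\eta\colon G_1\to G_2$ be a commensuration and let $P\in\calP$. By Lemma~\ref{canonical}, $\eta(P\cap G_1)$ lies in some $P'\in\calP$. Likewise, $\eta^{-1}(P'\cap G_2)$ lies in a member of $\calP$. This member has infinite intersection with $P$, so it equals $P$. Thus $\eta(P\cap G_1)=P'\cap G_2$. The same applies to $\eta^{-1}$, and Theorem~\ref{C} gives $[G:G_1]=[G:G_2]$.
\end{proof}

\begin{corollary}\label{free}
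Let $G$ be the mapping torus of an injective endomorphism of a free group of arbitrary rank, and suppose that $G$ is finitely generated. Then $G$ fails to be FIR exactly when it is a Baumslag--Solitar group $BS(1,n)$ or is virtually $F_r\times\Z$ for some $r\ge0$.
\end{corollary}
\begin{proof}
By Feighn--Handel \cite[Theorem 1.2]{FH}, $G$ is an HNN extension of a finite rank free group $F$ in which one of the associated subgroups is a free factor. If this factor is proper, then $G$ has non-zero Euler characteristic and is FIR. Otherwise $G=F*_\phi$. If $F$ is non-abelian, then Theorem~\ref{A} applies. If not, $G$ is $\Z$ or $BS(1,n)=\gen{a,t\mid tat^{-1}=a^n}$. The latter is isomorphic to its index $p$ subgroup $\gen{a^p,t}$ for every prime $p\nmid n$.
\end{proof}

We finish by showing that Theorem~\ref{A} does not extend to toral relatively hyperbolic base groups, even when the base is itself FIR.

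\begin{example}\label{example}
Let $H=\gen{a,b\mid[a,b]}*\gen z$. It has Euler characteristic $-1$, so it is FIR. Let $\phi$ fix $a$ and $b$ and send $z$ to $za$. It has infinite order on the abelianization, so no positive power of it is inner. With $x=t$ and $y=at$, the mapping torus is
\[G=\gen{\Z^3,z\mid z^{-1}xz=y},\qquad\Z^3=\gen{x,y,b}.\]
Let $G_1$ be the kernel of the map to $\Z/2$ that sends $b$ to $1$ and kills $x,y,z$. Next, let $G$ act on $(\Z/2)^2$ so that $x$ and $y$ translate by the basis vectors, $b$ acts trivially and $z$ exchanges the coordinates. Let $G_2$ be the stabilizer of $0$.

Each of these subgroups acts on the Bass--Serre tree with one orbit of vertices and two orbits of edges. For $G_1$, the vertex group is $\gen{x,y,b^2}$ and both edges identify $x$ with $y$. For $G_2$, it is $\gen{x^2,y^2,b}$ and both edges identify $x^2$ with $y^2$. So $G_1\cong G_2$, while $[G:G_1]=2$ and $[G:G_2]=4$.
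\end{example}

\end{document}
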